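# Khovanov minimality of the (4,5) torus knot without gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lobb proved, using singular instanton homology, that every concordance from the torus knot T(4,5) induces an injection on reduced rational Khovanov homology. We give a short algebraic proof. It compares Lee's spectral sequence, whose differentials have homological degree 1, with the E(−1) spectral sequence of Rasmussen and Ballinger, whose differentials have homological degree at least 3. Everything we need about the latter is proved here. The same argument covers unreduced homology and all positive torus knots on two or three strands.

## 1. The result

Write $Kh$ and $\widetilde{Kh}$ for unreduced and reduced Khovanov homology over $\mathbb Q$, with homological degree $i$ and quantum degree $j$. Cobordisms are smooth and oriented, and are presented by movies. For the reduced theory we use, as usual, movies whose moves avoid a base point.

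**Theorem 1.** *Every concordance from $T=T(4,5)$ to a knot $K$ induces injections*
$$\widetilde{Kh}(T)\to\widetilde{Kh}(K)\qquad\text{and}\qquad Kh(T)\to Kh(K).$$

An injection of bigraded vector spaces is the inclusion of a summand. So the reduced statement is exactly the main theorem of Lobb [L]: $T$ is a global minimum for $\le_{Kh}$ in its concordance class.

**Previous work.** Lobb's proof is the only one I know of. It plays Lee's spectral sequence against the Kronheimer–Mrowka spectral sequence. Besides Lee's theory and the table of $\widetilde{Kh}(T)$, it needs:

- the spectral sequence to singular instanton homology and its cobordism maps [KM1, KM2];
- the rank and the possible positions of its differential for $T$ [KM2, LZ];
- Daemi and Scaduto's theorem that self-concordances of torus knots induce isomorphisms on instanton homology [DS].

Earlier, Imori, Sano, Sato and Taniguchi [ISST] treated two-strand torus knots, also using instantons. A different, combinatorial constraint on concordance maps was recently found by Sano [S].

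**What is new.** We remove all three inputs above. We keep Lobb's idea of comparing two spectral sequences, but replace the instanton one by the E(−1) spectral sequence. No differential has to be located, and we need not know that a concordance acts invertibly on the limit of the second spectral sequence. It is enough to look at the lowest degree in which the map could fail to be invertible. The argument also applies to every $T(3,n)$, a case I have not found in the literature.

The E(−1) spectral sequence itself is not new. It was predicted in [DGR] and constructed by Rasmussen [R2]. Ballinger [B] developed it for Khovanov homology, with cobordism maps. Section 3 gives a direct proof of the version we use.

## 2. Proof of the theorem

Call a spectral sequence starting at $Kh$ *natural* if the Khovanov map of every movie extends to a morphism of spectral sequences. We use two natural spectral sequences for a knot diagram.

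**(A) Lee's spectral sequence** ([Lee]; [R1, §§2 and 4]). Its differentials have bidegrees $(1,4r)$ with $r\ge1$. It converges to Lee homology, which is two-dimensional and lies in degree $i=0$. A concordance induces a filtration-preserving isomorphism on Lee homology.

**(B) The E(−1) spectral sequence** (Section 3). Its differentials have bidegrees $(r,3r-3)$ with $r=3,5,7,\dots$. Its limit lies in even homological degrees.

**Proposition 2.** *Let $D$ be a knot diagram such that*

$(\star)$ *no nonzero differential of (A) or (B) starts in odd homological degree.*

*Then every concordance from $D$ to $D$ induces an automorphism $f$ of $Kh(D)$.*

*Proof.* Let $N=\ker f^m$ for large $m$. Taking this generalized kernel is an exact functor on finite-dimensional vector spaces with an endomorphism. So (A) and (B) each restrict to a spectral sequence starting at $N$. The restriction of (A) has limit zero, because a filtration-preserving automorphism of a finite-dimensional space is invertible on the associated graded space.

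Suppose $N\ne0$, and let $i$ be the least homological degree with $N^i\neq0$.

In (A), nothing in $N$ can hit $N^i$, so a nonzero differential starts there. Hence $N^{i+1}\ne0$, and $i$ is even by $(\star)$.

In (B), no nonzero differential starts at $N^{i+1}$, by $(\star)$. None ends there, since its source would have degree at most $i-2$. So $N^{i+1}$ survives to the limit of (B) in odd degree, a contradiction. ∎

*Proof of Theorem 1.* The space $\widetilde{Kh}(T)$ has nine generators, in the following bidegrees. This is the standard table, displayed in [L, §3] in the coordinates $(i,j-i)$.

| $i$ | 0 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $j(i)$ | 12 | 16 | 18 | 18 | 22 | 20 | 24 | 24 | 26 |

By the exact sequence relating the reduced and unreduced theories, $Kh(T)$ is supported in the bidegrees $(i,j(i)\pm1)$. A nonzero differential from degree $i$ to degree $i'$ therefore raises $j$ by at most $j(i')-j(i)+2$. The candidates with $i$ odd are these:

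| differential | raises $j$ by at most | would have to raise $j$ by |
|---|---|---|
| (A): $3\to4$, $5\to6$, $7\to8$ | 2 | at least 4 |
| (B): $3\to6$, $5\to8$ | 4 | 6 |
| (B): $3\to8$ | 8 | 12 |

So $(\star)$ holds for every diagram of $T$. Given a concordance $\mathcal C$ from $T$ to $K$, follow its movie by the reversed movie $\overline{\mathcal C}$. By Proposition 2, the map $Kh(\overline{\mathcal C})\circ Kh(\mathcal C)$ is invertible. Hence $Kh(\mathcal C)$ is injective.

For the reduced statement, let $Z$ be the cone of the chain map of $\overline{\mathcal C}\circ\mathcal C$. We have just shown that $Z$ is acyclic. The base point makes it a bounded complex of free $\mathbb Q[X]/(X^2)$-modules, and $XZ\cong Z/XZ$ is the cone of the reduced map. The long exact sequence gives $H^i(XZ)\cong H^{i+1}(XZ)$ for all $i$, so these groups all vanish. Thus $\widetilde{Kh}(\overline{\mathcal C})\circ\widetilde{Kh}(\mathcal C)$ is invertible too. ∎

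## 3. The spectral sequence (B)

We adapt the matrix factorizations of [KR, B]. The idea is that the cone of the saddle between the two resolutions of a crossing is the third way of pairing its four ends.

### 3.1 One crossing

We work over polynomial rings over $\mathbb Q$, with variables of degree 2. A *factorization* of a polynomial $W$ is a graded free module with an endomorphism $\partial$ of degree 3 such that $\partial^2=W$. Under tensor product, with Koszul signs, the polynomials $W$ add.

For a linear form $\ell$ and a quadratic form $q$, let $[\ell,q]$ have basis $1,\theta$ in degrees $0,-1$, with $\partial\theta=\ell\cdot1$ and $\partial1=q\theta$. To an arc whose ends are labelled $a,b$ we assign
$$L_{ab}=[a+b,\;a^2-ab+b^2],$$
a factorization of $a^3+b^3$.

**Lemma 3.** *Over $\mathbb Q[a,b,c,d]$ there is a map*
$$S:L_{ab}\otimes L_{cd}\to L_{ad}\otimes L_{bc}$$
*of degree 1, anticommuting with $\partial$, whose cone $M$ is homotopy equivalent to a shift of $L_{ac}\otimes L_{bd}$.*

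Here the cone is the direct sum of the source and the target, with the degree of the target raised by 2, and with differential $\partial+S$.

*Proof.* A product $[\ell_1,q_1]\otimes[\ell_2,q_2]$ is an exterior algebra on $\theta_1,\theta_2$. Its differential is contraction with $(\ell_1,\ell_2)$ plus multiplication by $q_1\theta_1+q_2\theta_2$.

If $\ell_1,\ell_2$ are independent, this product depends up to isomorphism only on their span and on $W$. Indeed, given two such products, a linear change of the $\theta$'s makes the $\ell$'s agree. The two elements $q_1\theta_1+q_2\theta_2$ then differ by $\lambda(\ell_1\theta_2-\ell_2\theta_1)$ for a linear form $\lambda$, and multiplication by $1+\lambda\theta_1\theta_2$ is an isomorphism between the products.

Put $u=a+b$, $v=b+c$, $w=-3(a+c)$ and $P=L_{a+b+c,\,d}$. Since $a^3+b^3+c^3=(a+b+c)^3+uvw$, we obtain
$$L_{ab}\otimes L_{cd}\cong[u,vw]\otimes P,\qquad L_{ad}\otimes L_{bc}\cong[v,uw]\otimes P,\qquad L_{ac}\otimes L_{bd}\cong[w,uv]\otimes P.$$
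Write $1',\theta'$ for the basis of $[v,uw]$, and define $[u,vw]\to[v,uw]$ by $\theta\mapsto1'$ and $1\mapsto-w\theta'$. This map anticommutes with $\partial$. In its cone,
$$\theta\mapsto u\cdot1+1',\qquad 1\mapsto w(v\theta-\theta'),\qquad v\theta-\theta'\mapsto uv\cdot1 .$$
So the cone is the direct sum of a contractible factorization, with basis $\theta,\ u\cdot1+1'$, and a shift of $[w,uv]$, with basis $1,\ v\theta-\theta'$. Now tensor with $P$. ∎

### 3.2 The filtered complex

Let $D$ be an oriented link diagram with $n$ crossings, $n_-$ of them negative. Colour its regions in checkerboard fashion, with the outer region white. Place at least one mark on every edge and every crossingless circle. The marks cut $D$ into arcs and crossings.

Let $R$ have one variable $x_p$ for each mark $p$. Label the two ends meeting at $p$ by $x_p$ and $-x_p$, with $x_p$ on the side from which one approaches $p$ with black on the left. The two ends of an arc then have opposite signs, and signs alternate around each crossing.

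Let $C(D)$ be the tensor product over $R$ of one $L_{ab}$ for each arc and one $M$ for each crossing. At a crossing, $a,b,c,d$ are the labels in cyclic order, starting at the incoming under-strand, in the direction for which the 0-resolution joins $a$ to $b$. The terms $\pm x_p^3$ cancel, so $C(D)$ is a chain complex. It is the total complex of a cube of resolutions. Filter it by $i=h-n_-$, where $h$ is the height in the cube. This finite filtration gives a spectral sequence $E_r(D)$.

**Contracting an arc.** Suppose a complex has the form $L_{ab}\otimes F$, with $F$ free and $a+b\ne0$. Then $\theta\mapsto0$, $1\mapsto1$ defines a surjective chain map to $F/(a+b)F$. Its kernel $\theta F\oplus\partial(\theta F)$ is acyclic. So contracting an arc between two distinct marks preserves homology. This has two consequences.

1. Erasing a superfluous mark is a filtered map that induces an $R$-linear isomorphism on $E_1$. So the spectral sequence does not depend on the marks.
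2. A closed cycle of arcs contracts to $L_{x,-x}=[0,3x^2]$, whose homology is $\theta\cdot\mathbb Q[x]/(x^2)$. So for arcs forming $k$ cycles, the homology is free of rank one over $\mathbb Q[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$, on a generator of degree $-k$.

### 3.3 The first page is the Khovanov complex

By (2), each vertex of the cube contributes Khovanov's vector space to $E_1$. Our choice of signs makes $x_p$ act as the variable of the circle through $p$.

Each edge map is $R$-linear, and has degree 1 before the shift in the cone. For a merge, it therefore sends the generator to a multiple of the generator. For a split into circles with variables $x,x'$, it sends the generator to a linear form annihilated by $x-x'$, that is, to a multiple of $x+x'$. So every edge map is a scalar multiple of Khovanov's.

The scalar is nonzero. Otherwise the cone of that edge would have homology of dimension $2^k+2^{k\pm1}$, whereas Lemma 3 and (2) show that this dimension is a power of 2.

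The faces anticommute both in our cube and in Khovanov's, and over $\mathbb Q$ the composite of two consecutive Khovanov edge maps is never zero. Hence the scalars form a $\mathbb Q^\times$-valued 1-cocycle on the cube, which is a coboundary. Rescaling the generators therefore identifies $(E_1,d_1)$ with the Khovanov complex. The rescaling is unique up to one overall scalar, so we get a well-defined spectral sequence starting at $E_2(D)=Kh(D)$.

### 3.4 Degrees and the limit

A Khovanov generator at height $h$, in which the labels $1$ outnumber the labels $X$ by $e$, has degree $2h-e$ in $C(D)$. Since $i=h-n_-$ and $j=e+h+n-3n_-$, this degree equals $3i-j+n$. The differential $d_r$ raises it by 3 and raises $i$ by $r$. So $d_r$ has bidegree $(r,3r-3)$. The parity of $j$ is constant, so $d_r=0$ for even $r$.

Now let $D$ be a knot diagram. By Lemma 3 we may compute the total homology by replacing each $M$ with $L_{ac}\otimes L_{bd}$. The arcs then follow the knot and form a single cycle, so $\dim E_\infty=2$ by (2). By (A), we have $\sum(-1)^i\dim Kh^i(D)=2$. Differentials of odd degree preserve this Euler characteristic. Hence $E_\infty$ lies in even degrees.

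### 3.5 Naturality

Call a map $Kh(D)\to Kh(D')$ *good* if it extends to a morphism of the spectral sequences $(E_r)_{r\ge2}$. Scalar multiples and composites of good maps are good, and so is the inverse of a good isomorphism. Planar isotopies clearly give good maps. We check the other elementary moves.

**Saddles.** Choose marks so that the saddle replaces $L_{ab}\otimes L_{cd}$ by $L_{ad}\otimes L_{bc}$. Then $(S\otimes1)\circ(-1)^{\deg}$ is a filtered chain map. By the argument for edges in §3.3, at each vertex it induces a nonzero multiple of Khovanov's saddle map. By the argument for faces, the multiples at adjacent vertices agree. So the saddle map is good.

**Births, deaths and split unlinks.** Let $O$ be any diagram of an unlink, lying in a disc disjoint from $D$. Then $C(D\sqcup O)=C(D)\otimes_{\mathbb Q}C(O)$. Here $O$ has the induced colouring; everything above works for either colouring. On $E_1$ this is the usual tensor decomposition of the Khovanov complex, up to signs depending only on the homological degree in $O$.

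Since $Kh(O)$ lies in degree $i=0$, the spectral sequence of $O$ collapses at $E_2$. So every $z\in Kh(O)$ is represented by a cycle $\zeta\in C(O)$ of filtration 0. The filtered chain map $c\mapsto c\otimes\zeta$ shows that
$$Kh(D)\to Kh(D\sqcup O),\qquad y\mapsto y\otimes z\tag{$*$}$$
is good. Births are a special case. A death is induced by the filtered chain map $1\otimes\varepsilon$, where $\varepsilon:[0,3x^2]\to\mathbb Q$ takes the coefficient of $x\theta$.

**Reidemeister moves.** We use a trick of Baldwin, Hedden and Lobb [BHL, §4]. Recall that cobordisms in $\mathbb R^3\times[0,1]$ that are isotopic rel boundary induce the same Khovanov map up to sign [J, BN].

Consider a sequence of Reidemeister moves performed in a disc that initially meets $D$ in $m$ parallel strands. Its cobordism is isotopic to the following one:

1. create $m$ concentric circles beside the strands;
2. perform the moves on the far side of these circles;
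3. join the strands to the near side of the circles by $m$ successive saddles.

To see the isotopy, do step 3 before step 2 and cancel the saddles against the births. Steps 1 and 2 together induce a map of the form $(*)$, and step 3 is good. So the sequence induces a good map.

This covers the first and second Reidemeister moves that create crossings, and hence also their inverses. A third move replaces a three-crossing braid word $\beta$ by another, $\beta'$. Up to isotopy it is the composite
$$\beta\longrightarrow\beta(\beta^{-1}\beta)\longrightarrow\beta(\beta^{-1}\beta')\longrightarrow\beta'.$$
The first two arrows together are a sequence of moves on three parallel strands. The last cancels $\beta\beta^{-1}$ by second moves. So the third move is good as well.

This establishes (B) and completes the proof of Theorem 1. ∎

## 4. Other torus knots

**Corollary 4.** *Theorem 1 also holds for all positive torus knots $T(2,n)$ and $T(3,n)$.*

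*Proof.* The proof of Theorem 1 used only $(\star)$, so it suffices to check this condition. Let $s$ be twice the genus of the knot.

The homology $Kh(T(2,n))$ lies in degrees $i\ge0$. It has $j-2i=s+1$ for odd $i$, and $j-2i=s-1$ for positive even $i$ [K, §6.2]. No differential of (A) or (B) lowers $j-2i$, so $(\star)$ holds.

By [T, Theorem 3.1], after taking mirror images, $Kh(T(3,n))$ is supported where $(i,j-s)$ is a nonnegative multiple of $(4,6)$ plus one of
$$(0,\pm1),\quad(2,3),\quad(3,7),\quad(5,9),\quad(5,11).$$
So $2(j-s)-3i$ is at most 2 for even $i$ and at least 3 for odd $i$. Every differential of (A) or (B) raises $2j-3i$ and changes the parity of $i$, so $(\star)$ holds. ∎
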